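\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mcx}{\mathfrak{X}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Mesh}{\mathcal{M}}

\title{Skeleta of smooth plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The skeleton of a smooth plane curve over a nonarchimedean field is the dual graph of its stable reduction. We determine, up to a logarithmic factor, the least genus of a smooth plane curve whose skeleton contains a given trivalent graph $G$: it is the largest sum of squared treewidths of disjoint subgraphs of $G$. The lower bound comes from a theorem about arbitrary curves: every linear series of rank $r$ has a member that cuts the skeleton into pieces of mass at most $1/(r+1)$. In particular, fewer than $d\sqrt{2m}$ points cut the skeleton of a plane curve of degree $d$ into pieces of mass at most $1/m$, and the constant $\sqrt2$ is optimal.
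\end{abstract}

\section{Introduction}

This paper studies which graphs occur in the Berkovich skeleta of smooth plane curves, in every degree and with no genericity assumption. We work over an algebraically closed field $K$, of any characteristic, that is complete for a nontrivial nonarchimedean valuation.

Much is known about the skeleta that can be seen in $\RR^2$. Chan and Jiradilok showed that a curve of genus 3 has skeleton $K_4$ exactly when it has a plane quartic model whose tropicalization retracts onto a $K_4$, and they pointed out that this behavior is special to $K_4$ \cite[\S3]{cj}. Brodsky, Joswig, Morrison and Sturmfels classified the skeleta of smooth tropical plane curves in low genus \cite{bjms}. Obstructions in higher genus were found in \cite{cdmy,coles,jt}, and tropical plane curves with crossings were studied in \cite{cdmy,cm}. These obstructions come from the planarity of a tropical curve and the geometry of its Newton subdivision. They do not apply to an arbitrary plane curve, whose skeleton may be as far from planar as the complete graph $K_d$. Indeed, Coles et al.~\cite{coles} remark that for Berkovich skeleta of curves in toric surfaces, the classification appears to be open already in genus 5.

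Two constraints hold for every plane curve of degree $d$. The skeleton has at most $d^2$ vertices, because of the genus. It also has treewidth less than $d$, because treewidth is a lower bound for gonality \cite{spec,dg}. Our main theorem shows that these are the two ends of a whole scale of constraints, and that there are essentially no others.

Let $G$ be a trivalent graph. Write $\delta(G)$ for the least $d\ge4$ such that the skeleton of some smooth plane curve of degree $d$ contains a subdivision of $G$. Define the \emph{area} of $G$ by
\[
A(G)=\max\ \sum_{i}\bigl(\tw(H_i)+1\bigr)^2,
\]
where $\tw$ denotes treewidth and the maximum is over all collections of vertex-disjoint nonempty subgraphs $H_i\subseteq G$.

\begin{theorem}\label{t:main}
There is an absolute constant $C$ such that every trivalent graph $G$ with $n$ vertices satisfies
\[
\frac{A(G)}{16\,(1+\log n)}\ \le\ \delta(G)^2\ \le\ C\,A(G).
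\]
Each inequality is attained, up to a constant factor, by an infinite family of connected graphs. Moreover, for each $d$ there is one smooth plane curve $X_d$ of degree $d$ whose skeleton contains a subdivision of every trivalent graph of area at most $d^2/C$.
\end{theorem}

For instance, $\delta(G)$ has order $\sqrt n$ for every planar graph and order $n$ for every expander. For a chain of $\sqrt n$ expanders of equal size it has order $n^{3/4}$, although genus and treewidth only give a lower bound of order $\sqrt n$. We stress the limits of the theorem. It concerns subgraphs up to subdivision, so it does not list the graphs that are entire skeleta, and it does not address edge lengths. Our proof gives $C=2^{46}$, which we have not tried to optimize.

The lower bound is a consequence of the following statement about all linear series on all curves. Here $\tau_*$ is the specialization of divisors to the skeleton, and $\Lambda$ is the value group.

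\begin{theorem}\label{t:cut}
Let $X/K$ be a smooth, proper curve with skeleton $\Gamma$, and let $\mu$ be a probability measure supported on finitely many $\Lambda$-rational points of $\Gamma$. Then every linear series of rank $r\ge1$ on $X$ contains a divisor $D$ such that each connected component of $\Gamma\setminus\supp\tau_*D$ has measure at most $1/(r+1)$.
\end{theorem}

For $r=1$ this says that a pencil of degree $d$ yields balanced separators of size $d$, which also follows from the treewidth bound of van Dobben de Bruyn and Gijswijt \cite{dg}. See \cite{ak} for a related spectral bound. The point of Theorem~\ref{t:cut} is the dependence on $r$. Applied to the series cut out by curves of degree $e$, it gives a separator theorem like that of Lipton and Tarjan \cite{lt}, with no planarity in its hypotheses.

\begin{theorem}\label{t:sep}
Let $\Gamma$ be the skeleton of a smooth plane curve of degree $d\ge 4$, let $\mu$ be as in Theorem~\ref{t:cut}, and let $m$ be an integer with $2\le m\le d(d+1)/2$. Then there is a set $S\subset\Gamma$ with $|S|<d\sqrt{2m}$ such that each component of $\Gamma\setminus S$ has measure at most $1/m$. The bound $d\sqrt{2m}$ is asymptotically sharp whenever $m\to\infty$ and $m/d^2\to0$.
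\end{theorem}

In classical terms, these are statements about the dual graphs of stable limits of smooth plane curves. They hold no matter how singular or nonreduced the limit in $\PP^2$ is. Taking $m$ close to $\epsilon^2d^2/2$, for example, we see that removing $\epsilon d^2$ vertices from such a dual graph leaves components whose size is bounded in terms of $\epsilon$ alone.

Our techniques have several sources. The proof of Theorem~\ref{t:cut} chooses coordinates in which a weighted point configuration has semistable reduction, in the sense of geometric invariant theory \cite{mumford}. We find these coordinates using matroid subdivisions of the hypersimplex, which go back to Kapranov \cite{kapranov}. This step is a nonarchimedean counterpart of the balancing argument of Bourguignon, Li and Yau \cite{bly}, and we use it much as Guth and Katz use polynomial partitioning \cite{gk}. For the upper bound, we smooth a line arrangement whose skeleton contains Leighton's \emph{mesh of trees} \cite{leighton}. We decompose $G$ by adapting the balanced bifurcators of Bhatt and Leighton \cite{bl}, and then route it through the mesh of trees by disjoint paths, losing only a constant factor. (For emulations of grids by meshes of trees, see \cite{achilles}.)

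Section~\ref{s:cut} contains the lower bounds. Section~\ref{s:lines} constructs the curves that we need, and Section~\ref{s:route} proves the upper bound. Section~\ref{s:examples} gives examples, including those showing that Theorem~\ref{t:main} is sharp.

\section{Preliminaries}\label{s:prelim}

\subsection{Graphs, treewidth, and area}

Graphs are finite, may be disconnected, and may have loops and multiple edges. We identify a graph with its underlying topological space. A graph $G$ is \emph{contained} in $\Gamma$ if it is homeomorphic to a subspace of $\Gamma$. For trivalent $G$, this means that some subgraph of $\Gamma$ is a subdivision of $G$.

A \emph{tree decomposition} of $H$ is a tree $T$ with a set $B_z\subseteq V(H)$ for each node $z$, such that every edge has both ends in some $B_z$, and the nodes whose sets contain a given vertex form a nonempty subtree. The least possible value of $\max|B_z|$ is $t(H):=\tw(H)+1$. A \emph{bramble} is a family of connected subgraphs, any two of which meet or are joined by an edge. Its \emph{order} is the least size of a vertex set meeting all of its members. Seymour and Thomas proved that $t(H)$ is the largest order of a bramble in $H$ \cite{st}. We need the following standard consequence; see \cite{reed}.

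\begin{lemma}\label{l:measure}
Every nonempty graph $H$ has a probability measure $\mu_H$ on its vertices with the following property. If $S\subseteq V(H)$ and $|S|<t(H)/2$, then some component of $H-S$ has measure greater than $1/2$.
\end{lemma}

\begin{proof}
Take a bramble of order $t=t(H)$ and a set $W$ of $t$ vertices meeting all of its members. Let $\mu_H$ be uniform on $W$. The members that avoid $S$ lie in a single component $U$ of $H-S$. Thus $S\cup(W\cap U)$ meets every member, and $|W\cap U|\ge t-|S|>t/2$.
\end{proof}

The area $A(H)$ is defined for every graph as in the introduction. Clearly $|V(H)|\le A(H)$ and $t(H)^2\le A(H)$. Area is \emph{superadditive}: if $H_1,\dots,H_j$ are vertex-disjoint subgraphs of $H$, then $\sum A(H_i)\le A(H)$. Equality holds when the $H_i$ are the components of $H$, because the treewidth of a graph is attained on one of its components.

\begin{lemma}\label{l:halve}
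Every nonempty graph $H$ has a set $S$ of at most $\sqrt{A(H)}$ vertices such that each component of $H-S$ has area at most $A(H)/2$.
\end{lemma}

\begin{proof}
Take a tree decomposition with $|B_z|\le t(H)\le\sqrt{A(H)}$ for all $z$. Suppose that each $H-B_z$ has a component $U_z$ of area greater than $A(H)/2$. The nodes whose sets meet $U_z$ lie in one component of $T-z$; let $z$ point to its neighbor in that component. Some two adjacent nodes $z,z'$ point to each other. Then $U_z$ and $U_{z'}$ are disjoint, which contradicts superadditivity.
\end{proof}

\subsection{Semistable models and specialization}\label{ss:models}

Write $\val$ for the valuation of $K$, $R$ for its valuation ring, $k$ for its residue field, and $\Lambda\subseteq\RR$ for its value group. The field $k$ is algebraically closed and $\Lambda$ is divisible.

Let $X/K$ be a smooth, proper, connected curve, and let $\mcx/R$ be a semistable model. Its \emph{skeleton} $\Gamma$ is a metric graph with a vertex $v$ for each component $C_v$ of $\mcx_k$ and an edge for each node. A point of $\Gamma$ is \emph{$\Lambda$-rational} if its distance to a vertex lies in $\Lambda$. The Berkovich analytification of $X$ retracts onto $\Gamma$. The retraction $\tau$ restricts to $X(K)$ and extends linearly to the map $\tau_*$ on divisors. We use the following facts; see \cite{bpr} for (1) and (2), and \cite{temkin} for (3).
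\begin{enumerate}
\item A point $p\in X(K)$ has $\tau(p)=v$ exactly when it specializes to a smooth point of $\mcx_k$ on $C_v$. It retracts to the interior of an edge exactly when it specializes to the corresponding node. Each $\Lambda$-rational point of $\Gamma$ is the image of infinitely many $K$-points.
\item If a semistable model $\mcx'$ dominates $\mcx$, then its skeleton $\Gamma'$ is obtained from $\Gamma$ by subdividing edges and attaching trees. The map $\tau$ contracts these trees, and $\tau=\tau\circ\tau'$, where $\tau'$ is the retraction onto $\Gamma'$.
\item Every proper flat model of $X$ is dominated by a semistable model.
\end{enumerate}
By \emph{the} skeleton of a curve of genus $g\ge2$ we mean the skeleton of its stable model. It has at most $2g-2$ vertices. For a plane curve of degree $d$, we have $2g-2=d(d-3)$.

\section{Cutting skeleta with linear series}\label{s:cut}

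We begin by choosing good coordinates for a weighted configuration of points.

\begin{lemma}\label{l:balance}
Let $q_1,\dots,q_N\in\PP^r(K)$, with $N\ge r+2$, be points any $r+1$ of which span $\PP^r$. Give them weights $0<\mu_i\le 1/(r+1)$ with $\sum\mu_i=1$. Then there are coordinates on $\PP^r_K$ such that, for each $q\in\PP^r(k)$, the points $q_i$ reducing to $q$ have total weight at most $1/(r+1)$.
\end{lemma}

\begin{proof}
Represent $q_i$ by $u_i\in K^{r+1}$. For each subset $B\subset\{1,\dots,N\}$ of size $r+1$, let $\nu(B)\in\Lambda$ be the valuation of $\det(u_i)_{i\in B}$. The indicator vectors $e_B$ are the vertices of the hypersimplex
\[
\Delta=\Bigl\{x\in[0,1]^N:\ \sum x_i=r+1\Bigr\},
\]
and the heights $\nu(B)$ induce a regular subdivision of $\Delta$. Let $P$ be a maximal cell containing the point $(r+1)(\mu_1,\dots,\mu_N)\in\Delta$.

There is a vector $w$ such that $\nu(B)+\sum_{i\in B}w_i\ge0$ for all $B$, with equality exactly when $e_B$ is a vertex of $P$. These equalities determine $w$ and have integer coefficients, so $w\in\Lambda^N$. Multiply each $u_i$ by a scalar of valuation $w_i$, and then use the vectors indexed by one vertex of $P$ as a basis. Now all maximal minors of $(u_1,\dots,u_N)$ lie in $R$, and those indexed by vertices of $P$ are units. By Cramer's rule, $u_i\in R^{r+1}$ for all $i$. For each vertex $e_B$ of $P$, the reductions $(\bar u_i)_{i\in B}$ form a basis of $k^{r+1}$.

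Write $(r+1)(\mu_1,\dots,\mu_N)=\sum\lambda_Be_B$ as a convex combination of vertices of $P$. Every $i$ lies in one of these sets $B$, since $\mu_i>0$. Hence $\bar u_i\ne0$, and $\bar u_i$ represents the reduction of $q_i$. Let $I$ index the points reducing to $q$. Then $|B\cap I|\le1$ for each vertex $e_B$ of $P$, so
\[
(r+1)\sum_{i\in I}\mu_i=\sum_B\lambda_B\,|B\cap I|\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cut}]
Adding base points only enlarges the support of $\tau_*D$, so we may assume that the series has none. It then defines a morphism $\phi\colon X\to\PP^r$ whose image lies in no hyperplane.

For each $z\in\supp\mu$, choose $r+2$ points of $X(K)$ retracting to $z$, and give each of them weight $\mu(z)/(r+2)$. Call all of these points $p_1,\dots,p_N$. There are infinitely many choices for each point, while the preimage of a hyperplane is finite. So, choosing the points one at a time, we can arrange that any $r+1$ of the $\phi(p_i)$ span $\PP^r$. Take the coordinates provided by Lemma~\ref{l:balance}.

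Let $\mcx$ be the model with skeleton $\Gamma$. Choose a semistable model $\mcx'$ dominating the closure of the graph of $\phi$ in $\mcx\times\PP^r_R$, so that $\phi$ extends to $\Phi\colon\mcx'\to\PP^r_R$. Since $k$ is infinite, there is a linear form $\ell$ over $R$ such that $\Phi^*\ell$ vanishes at no node of $\mcx'_k$ and on no entire component. Its zero scheme is a relative Cartier divisor, hence flat over $R$. Let $D$ be the generic fiber of this divisor, and let $S=\supp\tau_*D$.

Suppose that $\Phi$ does not contract the component $C_v$ of $\mcx'_k$. Then $\Phi^*\ell$ has a zero on $C_v$. This zero is a smooth point of $\mcx'_k$, and by flatness it is the specialization of a point of $D$. Therefore $\tau(v)\in S$.

Now let $U$ be a component of $\Gamma\setminus S$, and let $U'$ be its preimage in the skeleton $\Gamma'$ of $\mcx'$. Then $U'$ is connected, and we have just shown that $C_v$ is contracted for every vertex $v\in U'$. Define a map $U'\to\PP^r(k)$ by sending a vertex $v$ to the point $\Phi(C_v)$, and an interior point of an edge to the image of the corresponding node. This map is locally constant, so it has a single value $q$.

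If $\tau(p_i)\in U$, then $\tau'(p_i)\in U'$. By fact (1) of \S\ref{ss:models}, $\phi(p_i)$ then reduces to $q$. The total weight of these $p_i$ is $\mu(U)$, so $\mu(U)\le1/(r+1)$ by our choice of coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sep}]
Let $e$ be the least positive integer with $(e+1)(e+2)/2\ge m$. Then $e\le d-1$, and $e(e+1)/2<m$ gives $e<\sqrt{2m}$. No nonzero form of degree $e$ vanishes on the curve. So these forms cut out a linear series of degree $de$ and rank $r$, with $r+1\ge m$. Now apply Theorem~\ref{t:cut}. We postpone sharpness to Proposition~\ref{p:sharp}.
\end{proof}

The same argument applies to a curve of degree $d$ in any projective space. If its Hilbert function is $h$, then $de$ points cut its skeleton into pieces of measure at most $1/h(e)$.

We can now prove the scale of constraints promised in the introduction.

\begin{proposition}\label{p:lower}
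Suppose that a trivalent graph $G$ with $n$ vertices is contained in the skeleton $\Gamma$ of a smooth plane curve of degree $d$. If $H_1,\dots,H_j$ are vertex-disjoint nonempty subgraphs of $G$, then
\begin{equation}\label{eq:lower}
t(H_1)+\dots+t(H_j)\le4d\sqrt j.
\end{equation}
Consequently $A(G)\le16d^2(1+\log n)$.
\end{proposition}

\begin{proof}
The vertices of $G$ are vertices of $\Gamma$, so $n\le d^2$. If $2j>d(d+1)/2$, then $\sum t(H_i)\le n\le d^2\le2d\sqrt j$.

Otherwise, apply Theorem~\ref{t:sep} with $m=2j$ and $\mu=\frac1j\sum\mu_{H_i}$, where $\mu_{H_i}$ is given by Lemma~\ref{l:measure}. We get a set $S$ with $|S|<2d\sqrt j$. Form $S_i\subseteq V(H_i)$ from $S\cap H_i$ by moving each point that is interior to an edge to an end of that edge. Each component of $H_i-S_i$ is a connected subset of $\Gamma\setminus S$, so its $\mu_{H_i}$-measure is at most $1/2$. Hence $t(H_i)\le2|S_i|$. Summing over $i$ gives \eqref{eq:lower}.

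Finally, take subgraphs attaining $A(G)$, and order them so that $t(H_1)\ge t(H_2)\ge\cdots$. There are at most $n$ of them, and \eqref{eq:lower} gives $t(H_j)\le4d/\sqrt j$ for each $j$. Thus $A(G)\le16d^2\sum_{j\le n}1/j$.
\end{proof}

This proves the first inequality of Theorem~\ref{t:main}.

\section{Smoothings of line arrangements}\label{s:lines}

The $K_4$-curves of \cite{cj} are smoothings of four lines. Our examples are smoothings of $d$ lines, chosen so that the intersection points on each line collide in the residue field.

A line over $K$ with at least three distinct marked points has a stable model. Its dual graph is a tree with one leg for each marked point, namely the subtree of the Berkovich line spanned by the marked points. If the points have affine coordinates $z_i$, this tree depends only on the numbers $\val(z_i-z_j)$.

Let $Y\subset\PP^2_K$ be a union of $d\ge4$ lines $L_i$, no three of them concurrent. Let $T_i$ be the tree of $L_i$, marked at its intersections with the other lines. Let $\Gamma_Y$ be the graph obtained by joining the $j$th leg of $T_i$ to the $i$th leg of $T_j$, for all $i\ne j$.

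\begin{lemma}\label{l:smooth}
There is a smooth plane curve of degree $d$ whose skeleton has underlying graph $\Gamma_Y$.
\end{lemma}

\begin{proof}
The curve $Y$ is stable. Gluing the stable models of the marked lines gives its stable model over $R$, whose special fiber has dual graph $\Gamma_Y$. Let $f$ be the equation of $Y$, let $f'$ be the equation of a smooth curve of degree $d$, and put $Y_s=V(f+sf')$. This pencil defines a morphism from a neighborhood of $s=0$ to the coarse moduli space $\overline M_g$, which is projective over $\ZZ$ \cite{mumford}. The reduction map $\overline M_g(K)\to\overline M_g(k)$ is locally constant in the valuation topology, since this is true for projective space. So if $s\ne0$ has sufficiently large valuation, then $Y_s$ is smooth and has the same stable reduction as $Y$.
\end{proof}

Fix $\pi\in K^*$ of positive valuation. Our first arrangement completes the proof of Theorem~\ref{t:sep}.

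\begin{proposition}\label{p:sharp}
For each $d\ge4$ there are a smooth plane curve of degree $d$ and a measure $\mu$ on its skeleton $\Gamma$ with the following property. If $m\to\infty$ and $m/d^2\to0$, and each component of $\Gamma\setminus S$ has measure at most $1/m$, then $|S|\ge(1-o(1))\,d\sqrt{2m}$.
\end{proposition}

\begin{proof}
Let $L_i$ be the line $y=\pi^ix-\pi^{2i}$, for $1\le i\le d$. Then $L_i\cap L_j=(\pi^i+\pi^j,\pi^{i+j})$, so no three of the lines are concurrent. In the coordinate $x-\pi^i$, the marked points of $L_i$ are the $\pi^j$ with $j\ne i$. Thus $T_i$ is a path with legs attached in order of $j$.

Apply Lemma~\ref{l:smooth}, and subdivide the first and last leg of each $T_i$ at a $\Lambda$-rational point. The skeleton then has $n=d(d-1)$ vertices $v_{ij}$, for $i\ne j$. It consists of paths $P_i$, which visit the $v_{ij}$ in order of $j$, and edges $v_{ij}v_{ji}$. Let $\mu$ be uniform on the vertices. As in the proof of Proposition~\ref{p:lower}, we may assume that $S$ consists of vertices.

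Split each $P_i$ into a \emph{lower} path, where $j<i$, and an \emph{upper} path, where $j>i$. Deleting $S$ breaks these into at most $|S|+2d$ subpaths. Call $v_{ij}$ \emph{intact} if neither $v_{ij}$ nor $v_{ji}$ lies in $S$. Consider a component of $\Gamma\setminus S$ with $a$ lower subpaths, $b$ upper subpaths, and $c$ intact vertices. Each edge $v_{ij}v_{ji}$ between intact vertices joins a lower subpath to an upper one, and no two such edges join the same pair. So $c\le2ab\le(a+b)^2/2$. We also have $c\le n/m$, and therefore $c\le(a+b)\sqrt{n/(2m)}$. Summing over the components gives
\[
n-2|S|\le(|S|+2d)\sqrt{n/(2m)}.
\]
Since $m\to\infty$ and $n/m\to\infty$, we conclude that $|S|\ge(1-o(1))\sqrt{2mn}$.
\end{proof}

Our second arrangement gives the curves $X_d$ of Theorem~\ref{t:main}. Let $N$ be a power of 2, and write $[N]=\{0,\dots,N-1\}$. A \emph{dyadic interval} is a subset of $[N]$ of the form $\{is,\dots,(i+1)s-1\}$, where $s$ is a power of 2. Under inclusion, the dyadic intervals form a complete binary tree with leaf set $[N]$.

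\begin{definition}[\cite{leighton}]
The \emph{mesh of trees} $\Mesh_N$ is obtained from the grid of points $[N]^2$ by attaching a copy of this binary tree to each row and to each column. Thus each grid point is a leaf of one row tree and one column tree, and the trees are otherwise disjoint.
\end{definition}

\begin{proposition}\label{p:mesh}
Let $d\ge4$, and let $N$ be the largest power of 2 with $2N\le d$. There is a smooth plane curve $X_d$ of degree $d$ whose skeleton contains $\Mesh_N$.
\end{proposition}

\begin{proof}
Write $N=2^L$. If $i\in[N]$ has binary digits $\epsilon_0\epsilon_1\cdots\epsilon_{L-1}$, starting with the most significant, put $a_i=\sum_l\epsilon_l\pi^l$. Then $\val(a_i-a_j)/\val(\pi)$ is the number of leading digits shared by $i$ and $j$. So the points $a_i$ span the binary tree of dyadic intervals.

Perturb the $2N$ lines $x=a_i$ and $y=a_j$ so that no three are concurrent, and add $d-2N$ general lines. Call the result $Y$. If the perturbation is small enough, then along each horizontal line, the $x$-coordinates of the intersections with the vertical lines have the same valuations of differences as before. The same holds along each vertical line. So the corresponding legs span a binary tree inside each of these $2N$ trees $T_i$. In $\Gamma_Y$, these binary trees are joined exactly as in $\Mesh_N$. Now apply Lemma~\ref{l:smooth}.
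\end{proof}

\section{Routing a graph through the mesh of trees}\label{s:route}

In this section we show that a trivalent graph of area $A$ is contained in $\Mesh_N$ with $N=O(\sqrt A)$. We first place the vertices in a grid, and then route the edges.

A \emph{dyadic square} is a product of two dyadic intervals of the same length, which we call its \emph{side}. A dyadic square of side at least 2 has four \emph{quadrants}; one of side 1 has none.

\begin{definition}\label{d:place}
Let $M$ be a power of 2, and suppose that each vertex of a trivalent graph $G$ is assigned a point of $[M]^2$. For a dyadic square $Q$, let $E(Q)$ be the set of half-edges based at vertices in $Q$, omitting those whose edge has both ends in the same quadrant of $Q$. The assignment is a \emph{placement of size $M$} if $|E(Q)|\le800s$ for every dyadic square $Q$ of side $s$.
\end{definition}

\subsection{Placing the vertices}

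As in \cite{bl}, we halve the graph and the previously cut edges at the same time.

\begin{lemma}\label{l:split}
Let $H$ be a graph with valences at most 3 and area at most $a$. Suppose that its vertices carry $p$ marks in total, with at most three at each vertex. Then one can delete at most $21\sqrt a$ edges and divide the resulting components into two graphs, each having area at most $a/2+2$ and at most $p/2+6$ marks.
\end{lemma}

\begin{proof}
Write $p(U)$ for the number of marks on a component $U$. As we delete edges, we maintain a number $x_U\in[0,1]$ for each component such that
\[
\sum x_U\,p(U)=p/2,\qquad\sum x_UA(U)\le a/2,\qquad\sum(1-x_U)A(U)\le a/2.
\]
Initially all $x_U=1/2$. Call $U$ \emph{fractional} if $0<x_U<1$. We proceed in rounds $j=0,1,\dots$. At the start of round $j$, each fractional component will have a single vertex or will have area at most $a/2^j$.

As long as three components are fractional, we can vary their values, keeping the first two sums fixed, until one value reaches 0 or 1. The third sum is then fixed as well. So we may assume that at most two components are fractional. To each of these that has more than one vertex, apply Lemma~\ref{l:halve} and delete all edges at the vertices of $S$. This deletes at most $6\sqrt{a/2^j}$ edges in all. Let the new components inherit the value $x_U$. By superadditivity the three conditions persist, and the round is complete.

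Once $a/2^j<2$, every fractional component has a single vertex, and as above we may assume that there are at most two of them. We have deleted at most $6\sqrt a\sum_j2^{-j/2}<21\sqrt a$ edges. Let one graph consist of the components with $x_U=0$, and let the other consist of the rest. Area is additive over components, and a single vertex has area 1, so the stated bounds hold.
\end{proof}

\begin{proposition}\label{p:place}
If $M$ is a power of 2 and $A(G)\le M^2$, then the trivalent graph $G$ has a placement of size $M$.
\end{proposition}

\begin{proof}
Write $M^2=2^I$, and regard $G$ as a single piece of level $I$, with no marks. For $i=I,\dots,1$, use Lemma~\ref{l:split} to split each piece of level $i$ into two pieces of level $i-1$. After each split, put a mark at both ends of every edge just deleted.

We claim that a piece of level $i$ has area at most $2^i+4$ and has at most $400\cdot2^{i/2}$ marks. The bound on area follows at once by descending induction. For $i\ge1$ we have $2^i+4\le3\cdot2^i$, so the number of marks on a piece of level $i-1$ is at most
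\[
200\cdot2^{i/2}+6+42\sqrt3\cdot2^{i/2}\le278\cdot2^{i/2}\le400\cdot2^{(i-1)/2}.
\]
This proves the claim.

Two successive splits divide a piece into four. So we can match the pieces of level $2j$ with the dyadic squares of side $2^j$, compatibly with inclusion. This assigns a grid point to each vertex. A square of side 1 has at most five vertices, so $|E(Q)|\le15$. If $Q$ has side $s\ge2$, then each element of $E(Q)$ accounts for a mark on one of the four quadrants. Hence $|E(Q)|\le4\cdot400\cdot s/2$.
\end{proof}

\subsection{Routing the edges}

\begin{proposition}\label{p:route}
Let $\kappa=2^{21}$. If a trivalent graph $G$ has a placement of size $M$, then $G$ is contained in $\Mesh_N$ for $N=\kappa M$.
\end{proposition}

\begin{proof}
Replace each point of $[M]^2$ by a $\kappa\times\kappa$ block of $[N]^2$. Then $E(Q)$ is defined for each dyadic square $Q\subseteq[N]^2$ of side $\sigma\ge\kappa$, and
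\[
|E(Q)|\le\epsilon\sigma,\qquad\text{where }\epsilon=2^{-11}.
\]

We will choose certain grid points, called \emph{corners}, at which our paths pass between a row tree and a column tree. A \emph{segment} is a set of two or three corners in one row or column, identified with the subtree that they span in the tree of that row or column. A row segment is first \emph{opened}, which fixes its row, and it receives its corners afterwards. At any moment, a dyadic square of side $\rho\ge1$ is \emph{crowded} if it contains at least $\rho/8$ corners.

We process the dyadic squares of side at least $\kappa$ in order of decreasing side. When we reach a square $Q$ of side $\sigma$, each $h\in E(Q)$ whose edge leaves $Q$ will already have a \emph{current} segment, in a row that meets $Q$. Call a row meeting $Q$ \emph{free} if it has no corner in $Q$ and carries none of these current segments. We take two steps.

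\smallskip\noindent\emph{Step 1.} Open the following segments, in distinct free rows.
\begin{itemize}
\item For each edge whose two half-edges both lie in $E(Q)$, open one segment. It is the current segment of both half-edges.
\item If $\sigma>\kappa$, open a \emph{next} segment for each $h\in E(Q)$. Its row must meet the quadrant containing the vertex of $h$.
\item If $\sigma=\kappa$, open one segment for each vertex in $Q$. It is the next segment of all three half-edges at that vertex.
\end{itemize}

\noindent\emph{Step 2.} Take each $h\in E(Q)$ in turn, and let $y$ and $y'$ be the rows of its current and next segments. Choose a column $x$ that meets $Q$ and has no corner in $Q$. If $\sigma>\kappa$, require also that neither $(x,y)$ nor $(x,y')$ lies in a crowded square of side at most $\sigma/2^7$. Make $(x,y)$ a corner of the current segment and $(x,y')$ a corner of the next segment, and join the two by a column segment. The next segment of $h$ now becomes its current segment.

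\smallskip
If $Q'$ is a quadrant of $Q$ and $\sigma>\kappa$, then the elements of $E(Q')$ whose edges leave $Q'$ are exactly the elements of $E(Q)$ based in $Q'$. So they have current segments when $Q'$ is reached, as promised. Note also that a segment opened while processing $Q$ has all of its corners in $Q$, and receives them while $Q$ or one of its quadrants is processed.

\begin{claim}\label{c:disjoint}
If a row segment is opened while processing $Q$, then no earlier segment in the same row ever has a corner in $Q$.
\end{claim}

The earlier segment was not opened while processing $Q$, since Step 1 uses distinct rows. It has no corner in $Q$ so far, since the row is free. It could receive one later only as the current segment of an element of $E(Q)$, and freeness excludes this too.

\begin{claim}\label{c:count}
While a square $Q$ of side $\sigma$ is being processed, it contains fewer than $3\sigma/8$ corners. If $\sigma>\kappa$, then each row has at most two corners in $Q$.
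\end{claim}

Each corner in $Q$ was created while processing a square containing $Q$. The squares of side at least $2^7\sigma$ add corners at most two at a time, and only while $Q$ is not crowded. So they contribute at most $\sigma/8+2$ corners. The remaining squares contribute at most $2\epsilon(\sigma+2\sigma+\dots+2^6\sigma)<\sigma/8$. This proves the first statement. By Claim~\ref{c:disjoint}, applied to the squares containing $Q$, all corners of a given row in $Q$ belong to one segment. Segments with three corners appear only in squares of side $\kappa$, so the second statement follows.

\begin{claim}\label{c:possible}
The choices in Steps 1 and 2 can always be made.
\end{claim}

In Step 1 we choose among at least $\sigma/2$ rows. Fewer than $3\sigma/8$ of them have a corner in $Q$, and at most $2\epsilon\sigma$ carry a current or next segment of an element of $E(Q)$. So a row is available.

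In Step 2, fewer than $3\sigma/8$ of the $\sigma$ columns have a corner in $Q$. Suppose that $\sigma>\kappa$. The dyadic squares of side $\rho$ in $Q$ that meet row $y$ lie in a band of $\rho$ rows. By Claim~\ref{c:count}, this band has at most $2\rho$ corners in $Q$, so at most 16 of these squares are crowded. Summing $16\rho$ over the powers of two $\rho\le\sigma/2^7$, we see that row $y$ excludes fewer than $\sigma/4$ columns. The same holds for row $y'$. Since $3/8+1/4+1/4<1$, a column is available.

\smallskip
It remains to identify the union of the segments. In a binary tree, the subtree spanned by leaves outside a dyadic interval is disjoint from the subtree below that interval. So distinct row segments are disjoint, by Claim~\ref{c:disjoint}. Distinct column segments are disjoint for the same reason, since each is created with both of its corners in a square where its column had none. A row segment and a column segment can meet only at a common corner.

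Therefore each segment opened for a vertex of $G$ is a tripod, and the other segments form disjoint paths joining the ends of these tripods, one path for each edge of $G$. Their union is a subdivision of $G$.
\end{proof}

\begin{corollary}\label{c:upper}
The skeleton of $X_d$ contains every trivalent graph $G$ with $A(G)\le d^2/2^{46}$, and $\delta(G)^2\le2^{46}A(G)$ for every trivalent $G$.
\end{corollary}

\begin{proof}
Let $M$ be the least power of 2 with $M^2\ge A(G)$. By Propositions~\ref{p:place} and~\ref{p:route}, $G$ is contained in $\Mesh_{\kappa M}$, and hence in every larger mesh of trees. By Proposition~\ref{p:mesh}, it is contained in the skeleton of $X_d$ for all $d\ge2\kappa M$. Finally, $2\kappa M<2^{23}\sqrt{A(G)}$.
\end{proof}

\section{Examples}\label{s:examples}

In this last section we compute the order of $\delta(G)$ in some cases, and finish the proof of Theorem~\ref{t:main}. We use the existence of trivalent expanders \cite{bollobas}: there is a constant $c>0$ such that, for every even $n\ge4$, some connected trivalent graph $F_n$ on $n$ vertices has $t(F_n)\ge cn$.

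\begin{example}\label{e:expander}
We have $A(F_n)\le n^2$, while $\delta(F_n)\ge cn/4$ by \eqref{eq:lower}. So $\delta(F_n)$ has order $n$, and these graphs attain the second inequality of Theorem~\ref{t:main} up to a constant factor.
\end{example}

\begin{example}
Let $G$ be a trivalent graph on $n$ vertices that is planar, or more generally that excludes a fixed minor. Then $t(H)=O(\sqrt{|V(H)|})$ for all subgraphs $H$ \cite{ast}, so $A(G)=O(n)$. Thus $\delta(G)$ has order $\sqrt n$. In particular, one plane curve of genus $O(n)$ contains all trivalent planar graphs on $n$ vertices in its skeleton.
\end{example}

\begin{example}
Join $j$ copies of $F_j$ in a chain, by subdividing edges and adding bridges. The resulting graph $G$ has about $j^2$ vertices, and $t(G)\le j+2$. So genus and treewidth only show that $\delta(G)$ is at least of order $j$. However, \eqref{eq:lower} gives $\delta(G)\ge cj^{3/2}/4$. This is the right order, since $A(G)\le t(G)\,|V(G)|=O(j^3)$.
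\end{example}

Finally, we show that the logarithm in Theorem~\ref{t:main} is needed. The reason is that expanders of many different sizes can share one mesh of trees.

\begin{proposition}
There are connected trivalent graphs $G$, with arbitrarily large numbers of vertices $n$, such that $\delta(G)^2=O(A(G)/\log n)$.
\end{proposition}

\begin{proof}
Let $M\ge2$ be a power of 2. For each dyadic square $Q\subseteq[M]^2$ of side $s\ge2$, take a copy $F_Q$ of $F_{2s}$. If $(x_0,y_0)$ is the lower left point of $Q$, assign four vertices of $F_Q$ to each of the points
\[
(x_0+s/2+i,\ y_0+i),\qquad0\le i<s/2.
\]
These points satisfy $x-y\equiv s/2\pmod s$. This congruence determines $s$, so no point is used by two squares.

Let $F$ be the disjoint union of the graphs $F_Q$. We check that this assignment is a placement of $F$. Let $Z$ be a dyadic square of side $\rho$. Only the graphs $F_Q$ with $Q\supseteq Z$ contribute to $E(Z)$. If $Q$ is strictly larger than $Z$, then the vertices of $F_Q$ in $Z$ satisfy $x\equiv y\pmod\rho$, so they lie on the diagonal of $Z$. There are thus at most $4\rho$ such vertices in all, and $Q=Z$ adds at most $2\rho$. Hence $|E(Z)|\le18\rho$.

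By Proposition~\ref{p:route}, $F$ is contained in $\Mesh_N$ for $N=\kappa M$. Let $G$ be the connected trivalent graph obtained from $\Mesh_N$ by suppressing its bivalent vertices. It has $n\le2N^2$ vertices, and $\delta(G)\le2N$ by Proposition~\ref{p:mesh}. A subgraph of $G$ is a subdivision of $F$, and subdividing does not decrease treewidth. Therefore
\[
A(G)\ge\sum_Qt(F_Q)^2\ge\sum_{s=2,4,\dots,M}(M/s)^2(2cs)^2=4c^2M^2\log_2M.\qedhere
\]
\end{proof}

Together with Proposition~\ref{p:lower}, Corollary~\ref{c:upper} and Example~\ref{e:expander}, this completes the proof of Theorem~\ref{t:main}.

\begin{remark}
By Theorem~\ref{t:main}, every trivalent graph contained in the skeleton of some plane curve of degree $d$ is contained in the skeleton of the single curve $X_{d'}$, where $d'=O(d\sqrt{\log d})$. We do not know whether $d'=O(d)$ suffices.
\end{remark}

\end{document}
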